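\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[$p$-adic limits of GW invariants]{$p$-adic Limits and Congruences of Gromov--Witten Invariants of Calabi--Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $p$-adic limits of Gromov--Witten invariants of hypergeometric Calabi--Yau 3-folds in degree $p^km$, as $k\to\infty$. Each limit is the contribution of constant maps, multiplied by a number that depends only on the fundamental period. In genus zero the constant is $-\chi\zeta_p(3)/2$, and the result holds for all thirteen families, at $p=2$ and at every prime of bad reduction. In genus $g\ge2$ it holds for the four hypersurfaces at their bad primes.

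An effective version of the argument proves that the instanton number $n_d$ of the quintic is even when $d$ is even, and divisible by $16$ when $4\mid d$. These congruences had been observed only numerically. The limit formula explains the modulus $16$ and shows that it cannot be raised by passing to multiples of a higher power of $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The instanton numbers $n_d=2875,\ 609250,\ 317206375,\dots$ of the quintic 3-fold were predicted by Candelas, de la Ossa, Green and Parkes \cite{COGP}, and their arithmetic has been studied ever since. Lian and Yau \cite{LY} showed that $125\mid n_d$ for $5\nmid d$, in the direction of a conjecture of Clemens. Kontsevich, Schwarz and Vologodsky \cite{KSV} expressed the $n_d$ through the Frobenius map of the mirror family. Beukers and Vlasenko \cite{BV1} proved $p$-integrality along these lines for $p>5$, and Ionel and Parker \cite{IP} proved integrality by symplectic methods.

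Less is known about $n_d$ modulo $p$ when $p$ divides $d$. The Yukawa coupling contains $d^3n_d$, so reducing it modulo a fixed power of $p$ loses these numbers. Gr\"unberg and Moree \cite[Section 5]{GM} tabulated the $n_d$ modulo small integers and recorded the patterns without proof. Two patterns in such tables are $2$-adic: $n_{2d}$ is even, and $n_{4d}$ is divisible by $16$. We know of no earlier proof. In this article we prove both, and we find the law behind the second one. It holds for other Calabi--Yau 3-folds and in higher genus.

\medskip

We first fix notation. Let $X\subset\PP(w_1,\dots,w_{r+4})$ be one of the thirteen smooth Calabi--Yau complete intersections in Table~\ref{tab}, with degrees $d_1,\dots,d_r$. Thus $\sum d_i=\sum w_j$. The degree and the Euler characteristic of $X$ are
\[
\kappa=\frac{\prod d_i}{\prod w_j},\qquad \chi=\frac\kappa3\Big(\sum w_j^3-\sum d_i^3\Big).
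\]
Put
\[
A_n(\rho)=\frac{\prod_i\prod_{k=1}^{d_in}(d_i\rho+k)}{\prod_j\prod_{k=1}^{w_jn}(w_j\rho+k)},\qquad A_n=A_n(0).
\]
Then $A_{n+1}(\rho)/A_n(\rho)=Q(n+\rho)/(n+\rho+1)^4$ for the quartic polynomial $Q$ in the table. Let $C$ be its leading coefficient, and note that $A_1=Q(0)$. The fundamental period $I_0$ and the mirror map $q=e^t$ are defined by
\[
y(z,\rho):=\sum_{n\ge0}A_n(\rho)z^{n+\rho}=I_0(z)\big(1+t\rho+O(\rho^2)\big).
\]
We regard power series in $z$ also as power series in $q$. Let $N_{g,d}$ be the Gromov--Witten invariants of $X$, and define $n_d$ by $N_{0,d}=\sum_{j\mid d}j^{-3}n_{d/j}$.

\begin{table}[ht]
\[
\begin{array}{l|l|r|r}
X & Q(x) & \chi & M\\ \hline
X_5\subset\PP^4 & 5(5x+1)(5x+2)(5x+3)(5x+4) & -200 & 2000\\
X_6\subset\PP(1^4,2) & 36(6x+1)(6x+5)(3x+1)(3x+2) & -204 & 72\\
X_8\subset\PP(1^4,4) & 16(8x+1)(8x+3)(8x+5)(8x+7) & -296 & 32\\
X_{10}\subset\PP(1^3,2,5) & 80(10x+1)(10x+3)(10x+7)(10x+9) & -288 & 640\\
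X_{3,3}\subset\PP^5 & 9(3x+1)^2(3x+2)^2 & -144 & 432\\
X_{4,2}\subset\PP^5 & 16(4x+1)(4x+3)(2x+1)^2 & -176 & 64\\
X_{3,2,2}\subset\PP^6 & 12(3x+1)(3x+2)(2x+1)^2 & -144 & 288\\
X_{2,2,2,2}\subset\PP^7 & 16(2x+1)^4 & -128 & 512\\
X_{4,3}\subset\PP(1^5,2) & 12(4x+1)(4x+3)(3x+1)(3x+2) & -156 & 72\\
X_{4,4}\subset\PP(1^4,2^2) & 16(4x+1)^2(4x+3)^2 & -144 & 64\\
X_{6,2}\subset\PP(1^5,3) & 48(6x+1)(6x+5)(2x+1)^2 & -256 & 1024\\
X_{6,4}\subset\PP(1^3,2^2,3) & 48(6x+1)(6x+5)(4x+1)(4x+3) & -156 & 144\\
X_{6,6}\subset\PP(1^2,2^2,3^2) & 144(6x+1)^2(6x+5)^2 & -120 & 288
\end{array}
\]
\caption{The thirteen families. Here $M=\prod_{p\mid 2C}p^{v_p(\chi A_1/12)}$.}
\label{tab}
\end{table}

\subsection{The limit formula}

For $g\ge2$ the contribution of constant maps is \cite{FP}
\[
N_{g,0}=(-1)^g\,\frac\chi2\,\frac{|B_{2g}B_{2g-2}|}{2g(2g-2)(2g-2)!}.
\]
Its genus zero counterpart is $-\chi\zeta(3)/2$. We will meet instead the $p$-adic zeta values
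\[
\zeta_p(k)=-\lim_{s\to\infty}(1-p^{n-1})\frac{B_n}{n}\Big|_{n=1-k+(p-1)p^s}.
\]

\begin{theorem}[Limit formula]\label{thm:limit}
Let $p$ be a prime dividing $2C$. The following limits exist in $\QQ_p$, uniformly in $m\ge1$.
\begin{enumerate}
\item For every integer $a\ne0$,
\[
e_a(m):=\lim_{k\to\infty}[q^{p^km}]\,I_0^a\ \in\ aA_1\ZZ_p,\qquad\text{and}\qquad \frac{e_a(1)}{aA_1}\equiv1\pmod p .
\]
\item For all thirteen families, with $\mu$ the M\"obius function,
\[
\lim_{k\to\infty}n_{p^km}=-\frac{\chi\,\zeta_p(3)}2\sum_{j\mid m,\ p\nmid j}\frac{\mu(j)}{j^3}\,e_{-2}(m/j).
\]
\item If $X$ is $X_5$, $X_6$, $X_8$ or $X_{10}$ and $p\mid C$, then for every $g\ge2$,
\[
\lim_{k\to\infty}N_{g,p^km}=N_{g,0}\;e_{2g-2}(m).
\]
\end{enumerate}
\end{theorem}

For the quintic, for example, at both $p=2$ and $p=5$,
\[
\lim_{k\to\infty} n_{p^k}=100\,\zeta_p(3)\,\lim_{k\to\infty}\,[q^{p^k}]\Big(\sum_n\frac{(5n)!}{n!^5}z^n\Big)^{-2}.
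\]
The primes in the theorem are $2$, $3$ and $5$. For these the congruences of von Staudt and Kummer give $v_p(\zeta_p(3))=-v_p(12)$. So the theorem yields exact valuations.

\begin{corollary}\label{cor:val}
Let $p\mid2C$. For all sufficiently large $k$,
\[
\min_{m\ge1}v_p(n_{p^km})=v_p(n_{p^k})=v_p(\chi A_1/12).
\]
In the situation of Theorem~\ref{thm:limit}(3), for each $g\ge2$ and all sufficiently large $k$,
\[
\min_{m\ge1}v_p(N_{g,p^km})=v_p(N_{g,p^k})=v_p\big((2g-2)A_1N_{g,0}\big).
\]
\end{corollary}

\subsection{Congruences for the quintic}

For the quintic, $\chi A_1/12=-16\cdot125$. Hence $16\mid n_{2^km}$ for all $m$ once $k$ is large. The next theorem says that $k=2$ is already enough.

\begin{theorem}\label{thm:cong}
For the quintic 3-fold and every $d\ge1$,
\[
n_{2d}\equiv0\pmod 2,\qquad n_{4d}\equiv0\pmod{16}.
\]
\end{theorem}

Both moduli are optimal powers of $2$, since $v_2(n_2)=1$ and $v_2(n_4)=4$. By Corollary~\ref{cor:val}, there is no $k$ such that $32\mid n_{2^kd}$ for all $d$.

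\begin{remark}
The idea of recovering a constant term by iterating Atkin's operator $U$ is due to Serre \cite{Se}, who applied it to $p$-adic modular forms. Our starting identity is a form of Dwork's Frobenius structure \cite{Dw}. The occurrence of $\zeta_p(3)$ in that structure is known from the work of Shapiro \cite{Sh}, Candelas--de la Ossa--van Straten \cite{COS} and Beukers--Vlasenko \cite{BV2}; see \cite{BLP} for the A-model side. We construct the structure directly, since we need it at $2$ and at the bad primes. What is new here is that this constant, and the constant maps in higher genus, govern the invariants of high degree.
\end{remark}

\begin{remark}
We make no claim about genus one or about primes not dividing $2C$. Part (3) of Theorem~\ref{thm:limit} uses the Yamaguchi--Yau polynomial structure. Its proof applies to any other family in the table for which that structure is known.
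\end{remark}

\subsection{Plan of the paper}

In Section~\ref{sec:frob} we construct the Frobenius structure and show that the Yamaguchi--Yau generators converge on the closed $p$-adic unit disc. In Section~\ref{sec:U} we study the operator $U$. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}, and Theorem~\ref{thm:cong} in Section~\ref{sec:cong}. The final Section~\ref{sec:conifold} contains a technical result at the conifold point, which is needed when $p=2$ does not divide $C$.

\section{The Frobenius structure and the generators}\label{sec:frob}

\subsection{Genus zero mirror symmetry}

Put
\[
\theta=z\frac d{dz},\qquad I_1=\theta t,\qquad D=q\frac d{dq}=I_1^{-1}\theta,\qquad
\alpha=\frac{\theta I_0}{I_0},\qquad \beta=\frac{\theta I_1}{I_1}.
\]
We use three known facts. First, $I_0\in1+z\ZZ[[z]]$ and $q\in z+z^2\ZZ[[z]]$ \cite{KR}. Hence $I_1,\alpha,\beta\in\ZZ[[z]]=\ZZ[[q]]$. Second, let $F=\sum_{d\ge1}N_{0,d}q^d$. The mirror theorem \cite{Gi,LLY,CCIT,Wa} states that $y=I_0J$ modulo $\rho^4$, where
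\begin{equation}\label{eq:J}
J(t,\rho)=e^{t\rho}\Big(1+\frac{\rho^2}\kappa DF-\frac{2\rho^3}\kappa F\Big).
\end{equation}
Third, the Picard--Fuchs equation determines the Yukawa coupling \cite{BvS}:
\begin{equation}\label{eq:K}
K:=\kappa+D^3F=\frac{\kappa}{(1-Cz)\,I_0^2I_1^3}.
\end{equation}
From \eqref{eq:J} we get, modulo $\rho^4$,
\begin{equation}\label{eq:DJ}
D^iJ=\kappa^{-1}\rho^2e^{t\rho}(D+\rho)^{i-2}K\qquad(i\ge2).
\end{equation}

From now on $p$ divides $2C$ and $v=v_p$. Let $\cO=\ZZ_p[[z]]$, with the $p$-adic topology. Let $\cT\subset\cO$ be the Tate algebra, consisting of the series that are polynomials modulo every power of $p$. Let $\sigma$ be the substitution $z\mapsto z^p$, $\log z\mapsto p\log z$.

\subsection{The Frobenius identity}

\begin{lemma}\label{lem:G}
There are a series $G\in1+p^2x^3\ZZ_p[[x]]$, a real number $0<c\le1$ and a sign $\epsilon$ such that $v([x^j]G)\ge cj$ for all $j$, and
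\[
[x^3]G=\frac{p^3\chi\zeta_p(3)}\kappa,\qquad A_{pn}(p\rho)=\epsilon^nA_n(\rho)\frac{G(n+\rho)}{G(\rho)} .
\]
If $p$ is odd, then $\epsilon=1$. For the quintic and $p=2$, we have $\epsilon=1$ and $G\in1+16x^3\ZZ_2[[x]]$.
\end{lemma}

\begin{proof}
Let $\ell(x)=-\sum\zeta_p(k)(px)^k/k$, summed over odd $k\ge3$. Up to an affine function, $\ell(x)$ is the Volkenborn integral
\[
\int_{\ZZ_p^\times}(px+u)\big(\log_p(px+u)-1\big)\,du,
\]
because $\int_{\ZZ_p^\times}u^{1-k}du=(k-1)\zeta_p(k)$. This is the usual expansion of $\log_p\Gamma_p(px)$ \cite[\S\S58, 61]{Sch}. The translation rule for the Volkenborn integral gives
\[
\ell(x+1)-\ell(x)=\mathrm{const}+\sum_{a=1}^{p-1}\log_p(px+a).
\]
Put $L(x)=\sum_i\ell(d_ix)-\sum_j\ell(w_jx)=\sum_kc_kx^k$. Since $\sum d_i=\sum w_j$, we have $L(x+1)-L(x)=\log_pS(x)$, where
\[
S(x)=\frac{\prod_i\prod_{1\le k\le pd_i,\ p\nmid k}(pd_ix+k)}{\prod_j\prod_{1\le k\le pw_j,\ p\nmid k}(pw_jx+k)}.
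\]
By von Staudt's theorem, $v(\zeta_p(k))\ge-1-v(k-1)$. Therefore
\begin{equation}\label{eq:ck}
v(c_k)\ge k-1-v\big(k(k-1)\big)+v\Big(\sum d_i^k-\sum w_j^k\Big).
\end{equation}
As $6$ divides $\sum d_i^3-\sum w_j^3$, this gives $v(c_k)\ge2$ for every $k$. It also gives $v(c_k)\ge\frac32+ck$ for a small $c>0$. So $G=\exp L$ satisfies the stated bounds, and $c_3$ has the stated value.

It follows that $G(x+1)/G(x)=\epsilon S(x)$ for a root of unity $\epsilon\in\ZZ_p$. For odd $p$, Wilson's theorem gives $S(0)\equiv1\pmod p$, so $\epsilon=1$. Separating the factors with $p\mid k$ in $A_{pn}(p\rho)$, we find
\[
A_{pn}(p\rho)=A_n(\rho)\prod_{s=0}^{n-1}S(\rho+s),
\]
which is the required identity. For the quintic and $p=2$, we have $S(0)=945\equiv1\pmod4$, so $\epsilon=1$. Moreover $v(5^k-5)=2+v(k-1)$, so \eqref{eq:ck} gives $v(c_k)\ge k+1\ge4$.
\end{proof}

If $p=2$ and $\epsilon=-1$, we replace $z,q,Q,C$ by their negatives. This multiplies $A_n(\rho)$ by $(-1)^n$, preserves the form of \eqref{eq:J} and \eqref{eq:K}, and does not change coefficients of even index. So we may assume $\epsilon=1$.

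For $0\le r<p$, put $R_r(x)=\prod_{s=0}^{r-1}Q(px+s)/(px+s+1)^4$. Then
\begin{equation}\label{eq:Apnr}
A_{pn+r}(p\rho)=A_n(\rho)\,\frac{G(n+\rho)}{G(\rho)}\,R_r(n+\rho).
\end{equation}
Table~\ref{tab} shows that $Q\in p\ZZ[x]$ if $p\mid C$, and that $Q(2x)\in4\ZZ[x]$ if $C$ is odd. In both cases $R_r\in p\ZZ_p+p^2x\ZZ_p[[x]]$ for $r\ge1$. Define polynomials $b_j(z)$ of degree less than $p$ by
\[
\sum_{j\ge0}b_j(z)x^j=G(x)\sum_{r=0}^{p-1}z^rR_r(x).
\]
They satisfy
\begin{equation}\label{eq:bj}
b_0\equiv1\pmod p,\qquad b_j\equiv0\pmod{p^2}\quad(j\ge1),\qquad v(b_j)\ge cj .
\end{equation}
Summing \eqref{eq:Apnr} over $n$ and $r$ gives the Frobenius identity
\begin{equation}\label{eq:frob}
G(\rho)\,y(z,p\rho)=\sum_{j\ge0}b_j\,\sigma\big(\theta^jy(z,\rho)\big)\pmod{\rho^4}.
\end{equation}
The sum converges coefficient by coefficient.

\subsection{Analyticity of the generators}

As operators, $\theta^j\circ I_0=I_0\sum_{i\le j}\gamma_{j,i}I_1^iD^i$. The $\gamma_{j,i}$ are polynomials with integer coefficients in $\alpha$, $\beta$ and their $\theta$-derivatives, and $\gamma_{j,j}=1$. Put
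\begin{equation}\label{eq:lambda}
\begin{gathered}
u_0=\sum_{j\ge0}b_j\,\sigma\gamma_{j,0},\qquad
\lambda_i=u_0^{-1}\sum_{j\ge i}b_j\,\sigma\gamma_{j,i},\\
u_1=1+p^{-1}\theta\lambda_1+\lambda_1\,\sigma\beta .
\end{gathered}
\end{equation}
By \eqref{eq:bj}, we have $u_0\equiv u_1\equiv1\pmod p$, $\lambda_0=1$ and $v(\lambda_i)\ge\max(2,ci)$ for $i\ge1$. In particular $v(\lambda_1^l/l!)\ge l+1$ for $l\ge1$.

Substitute $y=I_0J$ in \eqref{eq:frob}. In each degree in $z$, the denominators of $D^iJ$ are bounded independently of $i$, so the sum can be rearranged. Its $\rho^0$-coefficient says that $I_0=u_0\,\sigma I_0$. Dividing by this, we obtain
\begin{equation}\label{eq:frobJ}
G(\rho)\,J(t,p\rho)=\sum_{i\ge0}\lambda_i\,\sigma\big(I_1^iD^iJ\big)\pmod{\rho^4}.
\end{equation}
The $\rho^1$-coefficient and its $\theta$-derivative give
\begin{equation}\label{eq:delta}
\delta:=pt-\sigma t=\lambda_1\,\sigma I_1,\qquad I_1=u_1\,\sigma I_1 .
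\end{equation}
Taking logarithmic derivatives of the two relations $I_s=u_s\,\sigma I_s$, we find
\begin{equation}\label{eq:ab}
\alpha=p\,\sigma\alpha+\frac{\theta u_0}{u_0},\qquad \beta=p\,\sigma\beta+\frac{\theta u_1}{u_1}.
\end{equation}

\begin{proposition}\label{prop:tate}
The series $\alpha$, $\beta$, $u_0^{\pm1}$, $u_1^{\pm1}$ and $\lambda_i$ belong to $\cT$.
\end{proposition}

\begin{proof}
The ring $\cT+p^k\cO$ is stable under $\theta$ and $\sigma$. It contains the inverse of each of its elements that is congruent to $1$ modulo $p$. Suppose that it contains $\alpha$ and $\beta$, as it does for $k=0$. By \eqref{eq:bj} and \eqref{eq:lambda},
\[
u_0\in\cT+p^{k+2}\cO,\qquad \lambda_i\in p^2\cT+p^{k+2}\cO\quad(i\ge1),\qquad u_1\in\cT+p^{k+1}\cO .
\]
By \eqref{eq:ab}, we then have $\alpha,\beta\in\cT+p^{k+1}\cO$. Induction on $k$ finishes the proof.
\end{proof}

We write $V(a,b)=I_0^aI_1^b\,\cT$. Since
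\begin{equation}\label{eq:Dweight}
D(I_0^aI_1^b\varphi)=I_0^aI_1^{b-1}(\theta+a\alpha+b\beta)\varphi,
\end{equation}
the operator $D$ maps $V(a,b)$ to $V(a,b-1)$.

\section{The operator $U$}\label{sec:U}

Define two operators on $\cO[1/p]$ by
\[
U\Big(\sum c_Nq^N\Big)=\sum c_{pN}q^N,\qquad \psi\Big(\sum c_Nz^N\Big)=\sum c_{pN}z^N .
\]
The first is the one we want to iterate, and the second is the one we can compute.

\begin{lemma}\label{lem:U}
For $h\in\cO[1/p]$,
\begin{equation}\label{eq:U1}
Uh=\sum_{l\ge0}(-D)^l\,\frac{\psi(hI_1\delta^l)}{l!\,I_1}.
\end{equation}
In particular, for $\varphi\in\cO$,
\begin{equation}\label{eq:U2}
U\big(\sigma(I_0)^a\varphi\big)=\sum_{l\ge0}(-D)^l\Big(I_0^aI_1^l\,\psi\big(\varphi\,u_1\lambda_1^l/l!\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Residues are independent of the coordinate, so $[q^N]h=[z^0](hI_1q^{-N})$. Using $q^p=e^\delta\sigma(q)$ and $\psi(h_1\,\sigma h_2)=\psi(h_1)h_2$, we get
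\[
[q^{pN}]h=[z^0]\big(\psi(hI_1e^{-N\delta})\,q^{-N}\big)=[q^N]\,\frac{\psi(hI_1e^{-N\delta})}{I_1}.
\]
Now expand the exponential and use $N[q^N]=[q^N]D$. Formula \eqref{eq:U2} follows from \eqref{eq:delta}.
\end{proof}

\begin{proposition}\label{prop:limit}
The limit $E_a=\lim_kU^k(I_0^a)$ exists in $\cO$. For every $h\in V(a,0)[1/p]$,
\[
\lim_{k\to\infty}U^kh=h(0)\,E_a .
\]
\end{proposition}

\begin{proof}
Let $U_a\varphi=I_0^{-a}U(I_0^a\varphi)$. By \eqref{eq:U2} and Proposition~\ref{prop:tate}, $U_a$ preserves $\cT$ and is congruent to $\psi$ modulo $p$. It also preserves constant terms.

If $\varphi\in z\cT$, then modulo $p$ it is a polynomial without constant term, and so it is killed by a power of $\psi$. Thus $U_a^k\varphi\in pz\cT$ for some $k$. Repeating the argument shows that $U_a^k\varphi\to0$.

Applied to $\varphi=U_a1-1$, this shows that $U_a^k1$ is a Cauchy sequence. Applied to a multiple of $I_0^{-a}h-h(0)$, it gives the second claim.
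\end{proof}

\section{Proof of the limit formula}\label{sec:limit}

\subsection{The universal factors}

By Proposition~\ref{prop:limit}, we have $E_a=1+\sum_{m\ge1}e_a(m)q^m$, with uniform convergence in $m$. It remains to find the valuations.

Inspection of Table~\ref{tab} shows that $Q(pn)\in A_1\ZZ_p$ for all $n\in\ZZ$. (For the quintic at $p=2$, use that $(5n+1)(5n+2)$ is even.) Also $G(n)\equiv1\pmod p$. Setting $\rho=0$ in \eqref{eq:Apnr}, we conclude that
\[
A_n\in A_1\ZZ_p\quad(n\ge1),\qquad A_{p^k}/A_1\equiv1\pmod p .
\]
Moreover $p\mid A_1$, and $4\mid A_1$ if $p=2$. Writing $I_0^a=\exp(a\log I_0)$, we see that $\varphi=(I_0^a-1)/(aA_1)$ lies in $\cO$ and that
\[
\varphi\equiv\sum_{n\ge1}(A_n/A_1)z^n\pmod p .
\]
By \eqref{eq:U2}, $U\equiv\psi$ modulo $p$ on $\cO$. Hence $[q^1]U^k\varphi\equiv A_{p^k}/A_1\equiv1$. This proves Theorem~\ref{thm:limit}(1).

\subsection{Higher genus}

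Let $F_g=\sum_{d\ge0}N_{g,d}q^d$ for $g\ge2$, and let $Y=(1-Cz)^{-1}$. Yamaguchi and Yau \cite{YY} conjectured that
\begin{equation}\label{eq:YY}
Y^{g-1}I_0^{2-2g}F_g\in\QQ[\alpha,\theta\alpha,\theta^2\alpha,\beta,Y].
\end{equation}
This was proved for the quintic by Chang--Guo--Li \cite[Theorem 1]{CGL} and by Guo--Janda--Ruan \cite[Theorem 1.4]{GJR}. It was proved for $X_6$, $X_8$ and $X_{10}$ by Lei \cite{Lei}.

If $p\mid C$, then $Y$ is a unit of $\cT$. By \eqref{eq:YY} and Proposition~\ref{prop:tate}, $F_g\in V(2g-2,0)[1/p]$. Proposition~\ref{prop:limit} now gives $U^kF_g\to N_{g,0}E_{2g-2}$, which is Theorem~\ref{thm:limit}(3).

\subsection{Genus zero}

The role of $F_g$ is played by the series
\[
f=-\frac{\chi\zeta_p(3)}2+F(q)-p^{-3}F(q^p)=-\frac{\chi\zeta_p(3)}2+\sum_{N\ge1}a_Nq^N .
\]
The multiple cover formula and M\"obius inversion give
\begin{equation}\label{eq:mobius}
a_N=\sum_{j\mid N,\ p\nmid j}\frac{n_{N/j}}{j^3},\qquad n_N=\sum_{j\mid N,\ p\nmid j}\frac{\mu(j)\,a_{N/j}}{j^3}.
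\end{equation}
Put $\eta_i=\lambda_i-\lambda_1^i/i!\in\cT$ and $K_i=I_0^2I_1^{i+3}D^iK\in\cT[Y]$.

\begin{lemma}\label{lem:f}
We have
\begin{equation}\label{eq:master}
p^2Df-2p^3\rho f=e^{-\delta\rho}\sum_{i\ge2}\eta_i\,\sigma\big(I_1^i(D+\rho)^{i-2}K\big)\pmod{\rho^2}.
\end{equation}
In particular, with the convention $K_{-1}=0$,
\begin{equation}\label{eq:f}
2p^3f=\sigma(I_0)^{-2}\sum_{i\ge2}\eta_i\big(\lambda_1\,\sigma K_{i-2}-(i-2)\,\sigma K_{i-3}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:J} and the value of $[x^3]G$, we have modulo $\rho^4$
\[
G(\rho)J(t,p\rho)-J(pt,\rho)=\kappa^{-1}\rho^2e^{pt\rho}\big(p^2Df-2p^3\rho f\big).
\]
Since $pt=\sigma t+\lambda_1\sigma I_1$, Taylor's formula gives
\[
J(pt,\rho)=\sum_{i\ge0}\frac{\lambda_1^i}{i!}\,\sigma\big(I_1^iD^iJ\big).
\]
Subtract this from \eqref{eq:frobJ}. The terms with $i=0,1$ cancel, and \eqref{eq:DJ} turns the remaining terms into \eqref{eq:master}. The coefficient of $\rho$ is \eqref{eq:f}.
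\end{proof}

\begin{proposition}\label{prop:Uf}
The series $Uf$ belongs to $V(-2,0)[1/p]$.
\end{proposition}

If $p\mid C$, then $Y\in\cT$, and \eqref{eq:f} shows that $f$ itself lies in $V(-2,0)[1/p]$. The remaining case is $p=2$ with $C$ odd. There the conifold point $z=1/C$ lies in the unit disc, and \eqref{eq:f} allows $f$ to be singular at it. We prove in Section~\ref{sec:conifold} that $U$ removes the singularity.

Propositions~\ref{prop:limit} and~\ref{prop:Uf} give $U^kf\to-\frac12\chi\zeta_p(3)E_{-2}$. Together with \eqref{eq:mobius}, this proves Theorem~\ref{thm:limit}(2). Corollary~\ref{cor:val} follows from part (1) and the uniformity in $m$.

\section{Degree bounds and congruences for the quintic}\label{sec:cong}

In this section $X$ is the quintic and $p=2$. We bound the degree of $U^2f$ modulo $16$. As in Sturm's method for modular forms \cite{St}, this reduces Theorem~\ref{thm:cong} to finitely many coefficients.

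We need one sharper estimate:
\begin{equation}\label{eq:b16}
b_0=1+120z,\qquad b_j\equiv0\pmod{16}\quad(j\ge3).
\end{equation}
Indeed, $G\equiv1\pmod{16}$ by Lemma~\ref{lem:G}, and
\[
R_1=20(5x+1)(5x+2)\,\frac{(10x+1)(10x+3)}{(1+2x)^4}=120+1540x+2300x^2-9200x^3+\cdots .
\]
The fraction lies in $\ZZ[[2x]]$. So $2^j$ divides $[x^j]R_1$ for $j\ge4$, while $9200=16\cdot575$.

\subsection{A filtration by degree}

Consider the rational functions $P_1/P_2$, where $P_1,P_2\in\ZZ_2[z]$ and the constant and leading coefficients of $P_2$ are units. Put $\deg(P_1/P_2)=\deg P_1-\deg P_2$. These functions form a subring of $\cO$ that is stable under $\theta$, $\sigma$ and $\psi$, and
\[
\deg\theta h\le\deg h,\qquad\deg\sigma h=2\deg h,\qquad\deg\psi h\le\tfrac12\deg h .
\]
For integers $a\ge1$ and $b$, let $M(a,b)$ be the set of sums $\sum_{i\ge0}2^ih_i$, where $h_i$ is such a function of degree at most $a2^i-b$. Equivalently, $h\in M(a,b)$ if for every $i$ it is congruent modulo $2^{i+1}$ to such a function of degree at most $a2^i-b$. So $M(a,b)$ is closed in $\cO$ and stable under $\theta$. Directly from the definition,
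\begin{gather*}
M(a,b)\,M(a',b')\subset M(a,b+b'-a')\qquad(a\ge a'),\\
2M(2,b)\subset M(1,b)\cap M(2,b+2),\\
\sigma M(1,b)\subset M(2,2b),\qquad\psi M(2,2)\subset M(1,1).
\end{gather*}
In particular $\cS=M(1,1)$ and $\cS'=M(2,2)$ are rings with $\cS\subset\cS'$. Each $M(2,b)$ is an $\cS'$-module, and $1,z\in M(2,1)$. An element of $\cS\cap\cT$ is, modulo $2^{i+1}$, a polynomial of degree at most $2^i-1$.

\begin{lemma}\label{lem:deggen}
We have $\alpha,\beta,u_0^{\pm1},u_1\in\cS$. Moreover $\lambda_1,\lambda_2\in4M(2,1)$, and $\lambda_i\in16M(2,1)$ for $i\ge3$.
\end{lemma}

\begin{proof}
We repeat the induction of Proposition~\ref{prop:tate}. Suppose $\alpha,\beta\in\cS+2^k\cO$. Then $\sigma\gamma_{j,i}\in\cS'+2^k\cO$. Since $b_0-1$ and the $b_j$ with $j\ge1$ lie in $4M(2,1)$, formula \eqref{eq:lambda} gives
\[
u_0-1,\ \lambda_1\in4M(2,1)+2^{k+2}\cO,\qquad u_1-1\in2M(2,1)+2^{k+1}\cO .
\]
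As $2M(2,1)\subset\cS$, formula \eqref{eq:ab} gives $\alpha,\beta\in\cS+2^{k+1}\cO$. Hence $\alpha,\beta\in\cS$. The other claims follow from \eqref{eq:lambda} and \eqref{eq:b16}.
\end{proof}

\begin{lemma}\label{lem:degf}
We have $f\in\sigma(I_0)^{-2}\cS'$ and $Uf\in I_0^{-2}(\cS\cap\cT)$.
\end{lemma}

\begin{proof}
Note that $\lambda_1\in2\cS'$ and that $2^{l-1}/l!\in\ZZ_2$ for $l\ge1$. So $\lambda_1^l/l!\in\lambda_1\cS'\subset4M(2,1)$. It follows that $\eta_2\in4M(2,1)$ and $\eta_2\lambda_1\in16M(2,0)$.

Next, $\lambda_1^2\in16M(2,0)$. The element $\lambda_1^{i-2}/i!$ lies in $\cS'$ for all $i\ge3$. For $i=3$ this is clear. For $i\ge4$, write it as the product of $\lambda_1^2/8\in2M(2,0)\subset\cS'$ and $8\lambda_1^{i-4}/i!\in\cS'$. Hence $\eta_i\in16M(2,0)$ for $i\ge3$.

We have $K_0=5/(1-5^5z)\in M(1,2)$. By \eqref{eq:Dweight}, all $K_i$ lie in $M(1,2)$, so $\sigma K_i\in M(2,4)$. Since $M(2,0)M(2,4)\subset\cS'$, formula \eqref{eq:f} gives the first claim.

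Now \eqref{eq:U2} and $\psi\cS'\subset\cS$ show that $I_0^2\,Uf\in\cS$. By Proposition~\ref{prop:Uf}, it also lies in $\cO\cap\cT[1/2]=\cT$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cong}}

Let $h=I_0^2\,Uf-f(0)$. By Lemma~\ref{lem:degf}, it lies in $\cS\cap\cT$, and it has no constant term. Since $A_1=120$ divides every $A_n$ with $n\ge1$ in $\ZZ_2$, we have $I_0^2\equiv1\pmod{16}$. Therefore
\[
h\equiv\sum_{m\ge1}a_{2m}q^m\pmod{16}.
\]
Modulo $2$, the series $h$ is a polynomial of degree at most $0$, so it vanishes. Thus every $a_{2m}$ is even.

Apply \eqref{eq:U2} to $h$, with $a=0$. We have $h\in2\cO$ and $\lambda_1^l/l!\in2^{l+1}\cO$, so the terms with $l\ge2$ vanish modulo $16$. Also $\beta\in2\cO$ by \eqref{eq:ab}. Hence
\[
\sum_{m\ge1}a_{4m}q^m\equiv Uh\equiv\psi(hu_1)-\theta\psi(hu_1\lambda_1)\pmod{16}.
\]
Both $hu_1$ and $hu_1\lambda_1$ lie in $\cS\cap\cT$, so modulo $16$ they are polynomials of degree at most $7$. Consequently $Uh$ is, modulo $16$, a polynomial in $z$ of degree at most $3$.

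The published values \cite{COGP,OEIS}
\begin{align*}
n_4&=242467530000,\\
n_8&=375632160937476603550000,\\
n_{12}&=1512323901934139334751675234074638000
\end{align*}
are divisible by $16$. So are $a_4=n_4$, $a_8=n_8$ and $a_{12}=n_{12}+n_4/27$. Thus $Uh=O(z^4)$ modulo $16$, and so $Uh\equiv0\pmod{16}$.

We have shown that $a_{2m}\in2\ZZ_2$ and $a_{4m}\in16\ZZ_2$ for all $m\geq 1$. The theorem now follows from \eqref{eq:mobius}.\qed

\section{A technical result at the conifold point}\label{sec:conifold}

We prove Proposition~\ref{prop:Uf} for $p=2$ and $C$ odd. Only Sections~\ref{sec:frob} and~\ref{sec:U} and Lemma~\ref{lem:f} are used. Put $h=Uf$ and $\xi=1-Cz$. Then $\cT$ is also the Tate algebra in the variable $\xi$.

\subsection{A differential relation}

\begin{lemma}\label{lem:nu}
There are $\nu_j\in V(0,j+2)$ with $v(\nu_j)\ge cj$ such that
\begin{equation}\label{eq:h}
-16h=\sum_{j\ge1}j\,D^{j-1}(\nu_jK),\qquad \sum_{j\ge0}(j+2)\,D^j(\nu_jK)=0 .
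\end{equation}
\end{lemma}

\begin{proof}
Apply $U$ to \eqref{eq:master}. Since $UD=2DU$, the left side becomes $8Dh-16\rho h$. On the right side we use \eqref{eq:U1}, where the factor $e^{-\delta\rho}$ has the effect of replacing $D$ by $D+\rho$. The result is
\[
\sum_{i\ge2}\sum_{l\ge0}(-D-\rho)^l\Big(m_{i,l}\,(D+\rho)^{i-2}K\Big),\qquad m_{i,l}=I_1^{i+l}\,\psi\big(\eta_iu_1\lambda_1^l/l!\big).
\]
Here $m_{i,l}\in V(0,i+l)$ and $v(m_{i,l})\ge c(i+l)$. Move $m_{i,l}$ to the right of the remaining derivatives by the Leibniz rule. Each derivative that falls on it lowers by one both the order of the operator and the exponent of $I_1$. We obtain
\[
8Dh-16\rho h=\sum_{j\ge0}(D+\rho)^j(\nu_jK)\pmod{\rho^2},
\]
with $\nu_j$ as stated. The coefficient of $\rho$ is the first identity in \eqref{eq:h}. The constant coefficient is $8Dh=\sum_jD^j(\nu_jK)$. Adding twice this equation to the derivative of the first identity gives the second.
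\end{proof}

\subsection{Vanishing of the residues}

By \eqref{eq:K}, we can write $\nu_jK=I_0^{-2}I_1^{j-1}\omega_j/\xi$ with $\omega_j\in\cT$.

\begin{lemma}\label{lem:res}
Every $\omega_j$ vanishes at $\xi=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Dweight}, $D^j(\nu_jK)=I_0^{-2}I_1^{-1}\varphi_j$, where $\varphi_j\in\xi^{-j-1}\cT$ is obtained from $\omega_j/\xi$ by applying operators of the form $\theta-2\alpha+b\beta$. We have $v(\varphi_j)\ge cj$. The $2$-adic completion of $\cT[1/\xi]$ embeds in $\cO$, as one checks modulo $2$. So the relation $\sum(j+2)\varphi_j=0$ holds in this completion, and hence as an identity of two-sided series in $\xi$.

We now replace $I_0$ and $I_1$ by series at the conifold point. Since $C$ is odd, $\ZZ_2[[\xi]]=\ZZ_2[[z-1]]$. The products
\[
\tilde I_s=\prod_{n\ge0}\sigma^n\big(u_s/u_s(1)\big)\qquad(s=0,1)
\]
converge to units of this local ring. By \eqref{eq:ab}, their logarithmic $\theta$-derivatives are $\alpha$ and $\beta$. Let $\tau\in\xi\QQ_2[[\xi]]$ be the solution of $\theta\tau=\tilde I_1$, and put
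\[
\Omega_j=\tilde I_0^{-2}\tilde I_1^{\,j-1}\,\omega_j/\xi .
\]
Formula \eqref{eq:Dweight} holds equally with $\tilde I_0$, $\tilde I_1$ and $d/d\tau$ in place of $I_0$, $I_1$ and $D$. Therefore
\begin{equation}\label{eq:local}
\sum_{j\ge0}(j+2)\,\frac{d^j\Omega_j}{d\tau^j}=0 .
\end{equation}

Fix $m\ge0$. We multiply \eqref{eq:local} by $\tau^md\tau$ and take the residue at $\xi=0$. This can be done term by term for the following reason. The $j$-th term has a pole of order at most $j+1$ and valuation at least $cj$. Since $d\tau/d\xi\in\ZZ_2[[\xi]]$, the coefficient of $\xi^n$ in $\tau^m\,d\tau/d\xi$ has valuation at least $-m\log_2(n+1)$. So the terms of the resulting double series tend to zero.

Integration by parts gives
\[
\Res\Big(\tau^m\frac{d^j\Omega_j}{d\tau^j}\,d\tau\Big)=(-1)^j\Res\Big(\frac{d^j\tau^m}{d\tau^j}\,\Omega_j\,d\tau\Big).
\]
This vanishes for $j>m$. It also vanishes for $j<m$, because $\Omega_j$ has at most a simple pole. Hence $(m+2)\,m!\,\Res(\Omega_m\,d\tau)=0$, which means that $\omega_m$ vanishes at $\xi=0$.
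\end{proof}

By Lemma~\ref{lem:res}, $\omega_j/\xi\in\cT$. So $\nu_jK\in V(-2,j-1)$ and $D^{j-1}(\nu_jK)\in V(-2,0)$. The first identity in \eqref{eq:h} now shows that $16h\in V(-2,0)$. This completes the proof of Proposition~\ref{prop:Uf}.\qed

\end{document}
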